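# Tight bounds for one-counter processes and one-counter Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göller and Lohrey proved that it is PSPACE-hard to decide whether a one-counter Markov decision process (OC-MDP) can reach given control locations with counter value zero with probability arbitrarily close to 1. Decidability has remained open. We show that this problem is EXPTIME-complete. We also show that the variant asking for probability exactly 1 is EXPTIME-complete, and that comparing the optimal termination probability with 3/4 is undecidable. Finally, we sharpen the bounds for model checking one-counter processes against a fixed formula. For EF the problem is $\mathsf{P}^{\mathsf{NP}}$-complete. For CTL and $k$ control locations it can be solved in time $2^{O(\sqrt{k\log k})}$, which is optimal under the exponential time hypothesis.

## 1 Introduction

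A one-counter process (OCP) is a finite control with one counter that can be incremented, decremented and tested for zero. Model checking the $\mu$-calculus over OCPs is in PSPACE [Ser06]. Göller and Lohrey [GL09] proved a matching lower bound for CTL, even for a fixed formula or a fixed OCP. They applied their technique to the fragment EF and to OC-MDPs, and in both cases a gap remained. In this paper we close these gaps.

In an OC-MDP [BBEKW10], a controller chooses actions with random outcomes. Her goal is to reach a set $R$ of control locations with counter value zero. The set $\mathrm{ValOne}(R)$ consists of the configurations from which she can succeed with probability arbitrarily close to 1. The set $\mathrm{OptValOne}(R)$ consists of those from which she can succeed with probability 1. Membership in $\mathrm{OptValOne}(R)$ is PSPACE-hard and in EXPTIME [BBEKW10]. Membership in $\mathrm{ValOne}(R)$ is PSPACE-hard [GL09], and its decidability is still listed as open in [PB24]. Our main result settles it.

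**Theorem 1.** *The following problem is EXPTIME-complete.*

INPUT: *An OC-MDP, a set $R$ of control locations, and a control location $q$.*

QUESTION: *$(q,0)\in\mathrm{ValOne}(R)$?*

The table lists all our results.

| Problem | Previously | This paper |
|---|---|---|
| ValOne | PSPACE-hard [GL09], decidability open | EXPTIME-complete (Theorem 1) |
| OptValOne | PSPACE-hard, in EXPTIME [BBEKW10] | EXPTIME-complete (Theorem 12) |
| Termination value above a threshold | Positivity-hard [PB24] | undecidable (Theorem 13) |
| EF, fixed formula | $\mathsf{P}^{\mathsf{NP}[\log]}$-hard, in $\mathsf{P}^{\mathsf{NP}}$ [GMT09] | $\mathsf{P}^{\mathsf{NP}}$-complete (Theorem 3) |
| CTL, fixed formula, $k$ locations | time $2^{O(k)}$ [GL09] | time $2^{O(\sqrt{k\log k})}$, optimal under ETH (Theorem 4) |

The difficulty with ValOne is that it depends on the actual probabilities. Suppose the controller can raise the counter to any $n$ and then make an attempt that fails with probability $4^{-n}$, succeeds with probability $n4^{-n}$, and otherwise lets her start again. Then the value is 1. Without the factor $n$ it is 1/2. Our algorithm therefore computes and compares orders of decay $n^k\rho^n$ with algebraic $\rho$. Comparing success with failure is familiar from limit-sure winning in concurrent games [AHK07]. Orders of this form are classical for families of nonnegative matrices [Zij84], and Laurent expansions are classical in dynamic programming [MV69].

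For the lower bounds we let value iteration simulate a Turing machine. Balaji et al. [BKNPS19] did so by adding a common offset to all values. Their offset depends on the computation, so the result is a comparison of two optimal values. We arrange that the offset is minus the square of the encoded tape. It then stays bounded, and a single optimal value can be compared with 1/2. Our use of randomly checked residues follows [BBEKW10, GL09].

Section 2 fixes notation and Section 3 treats fixed formulas. Section 4 defines OC-MDPs and Section 5 collects tools from linear programming. Section 6 proves the upper bound of Theorem 1. Section 7 contains the lower bounds.

## 2 Preliminaries

Let $\mathbb N=\{0,1,\dots\}$. An OCP has a finite set $Q$ of control locations labelled with propositions, zero transitions $\delta_0\subseteq Q\times\{0,1\}\times Q$, and positive transitions $\delta_{>0}\subseteq Q\times\{-1,0,1\}\times Q$. Its configurations are the pairs $(q,n)\in Q\times\mathbb N$. Zero transitions apply if $n=0$, and positive ones otherwise. It is a *one-counter net* if $\delta_0\subseteq\delta_{>0}$.

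CTL is built from propositions with $\neg$, $\wedge$, $\exists\mathsf X$, existential until and existential weak until. The fragment EF has $\exists\mathsf F$ in place of the two untils.

For a set $C$ of configurations let $C[n]=\{q\mid (q,n)\in C\}$. We say that $C$ has *period $p$ from $n_0$ on* if $C[n+p]=C[n]$ for all $n\ge n_0$. Such a set is represented by listing $C[0],\dots,C[n_0+p-1]$. We write $\mathrm{sp}(M)$ for the spectral radius of a matrix.

**Fact 2.**

(a) *Reachability and the existence of an infinite path in an OCP are decidable in polynomial time [BEM97]. With $k$ locations, a shortest path from $(q,1)$ that first hits zero in $(q',0)$ has length at most $(k+1)^3$, by the usual hill-cutting argument.*

(b) *The powers of a Boolean $k\times k$ matrix are periodic from exponent $k^2$ on. Their period is the least common multiple of the periods of the strongly connected components [BR91]. It is thus at most Landau's function $L(k)=2^{O(\sqrt{k\log k})}$.*

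## 3 Model checking against a fixed formula

For a prime $p$, take locations $c_{p,r}$ with $r\in\mathbb Z_p$, whose only transitions are the positive transitions $(c_{p,r},-1,c_{p,r-1})$. Label $c_{p,0}$ with $\alpha$. Then $\chi_0=\exists\mathsf F(\alpha\wedge\neg\exists\mathsf X\,\mathrm{true})$ holds in $(c_{p,r},N)$ if and only if $N\equiv r \pmod p$.

An AND-OR-AND circuit over such congruences becomes a one-counter net with one location per gate and counter-neutral transitions along the wires. It is evaluated by $\chi=\forall\mathsf X\exists\mathsf X\forall\mathsf X\chi_0$.

**Theorem 3.** *There is a fixed EF formula for which model checking one-counter nets is $\mathsf{P}^{\mathsf{NP}}$-complete under polynomial time reductions.*

*Proof.* The upper bound is from [GMT09]. Given a CNF formula $\psi(y_1,\dots,y_m)$ and a literal, it is $\mathsf{P}^{\mathsf{NP}}$-hard to decide whether $\psi$ is satisfiable and its lexicographically least model satisfies the literal [Kre88].

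Split the first $m(m+1)$ primes into $m$ groups of size $m+1$, with products $P_1,\dots,P_m>2^m$. Put
$$\Pi=\prod_j P_j,\qquad A_j=\frac{\Pi}{P_j}\Big\lfloor \frac{P_j}{2^j}\Big\rfloor,\qquad N(y)=\sum_j y_jA_j .$$
We have $2^{-j}-2^{-m}<A_j/\Pi\le 2^{-j}$. Hence $A_j>\sum_{i>j}A_i$, and $N$ maps assignments into $[0,\Pi)$ preserving the lexicographic order. Moreover, $P_i$ divides $A_j$ if and only if $i\ne j$.

Add all clauses $y_j\vee\neg y_j$ to $\psi$. Replace the literal $y_j$ by "$N\equiv A_j \pmod{P_j}$" and the literal $\neg y_j$ by "$N\equiv0\pmod{P_j}$". The resulting AND-OR-AND circuit $\Gamma$ accepts $N$ if and only if $N\bmod\Pi=N(y)$ for a model $y$. Let $\Gamma'$ be the same circuit with the given literal as an extra clause. Label both output gates with *root*.

Add a location *up* with an incrementing loop, a neutral transition to $\Gamma'$, and a decrementing transition to a location *down*. The latter has a decrementing loop and a neutral transition to $\Gamma$. In $(\mathit{up},0)$, the formula
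$$\exists\mathsf F\big(\mathit{up}\wedge\exists\mathsf X(\mathit{root}\wedge\chi)\wedge\neg\exists\mathsf X(\mathit{down}\wedge\exists\mathsf F(\mathit{root}\wedge\chi))\big)$$
says that the least number accepted by $\Gamma$ exists and is accepted by $\Gamma'$. ∎

The next theorem uses Landau's function as it is used for unary automata [Chr86].

**Theorem 4.** *A CTL formula $\varphi$ can be checked over an OCP with $k$ locations in time $2^{O(|\varphi|\sqrt{k\log k})}$ times a polynomial in the input size. For some fixed EF formula, time $2^{o(\sqrt{k\log k})}$ times a polynomial would refute the exponential time hypothesis (ETH).*

*Proof.* We process the subformulas bottom-up. We maintain $t$ and $p$, initially 1, such that all sets computed so far have period $p$ from $t$ on. Boolean operators change nothing, and $\exists\mathsf X$ increases $t$ by one.

Consider a strong or weak until with left argument $\psi$. Let $X_j$ be the set of locations that satisfy it at counter value $t+jp$. Let $E$ be the set of $q$ such that $(q,t+p)$ has a witnessing path that stays above $t$. Let $M$ relate $q$ to $q'$ if some path from $(q,t+p)$ first hits $t$ in $(q',t)$ and satisfies $\psi$ before. Then $X_{j+1}=E\cup MX_j$, so
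$$X_j=\bigcup_{i<j}M^iE\ \cup\ M^jX_0 .$$
By Fact 2(b), this sequence has a period $d\le L(k)$ from $j=k^2$ on. Truth at $t+jp+r$, for $0\le r<p$, is determined by $r$ and $X_j$. So we may replace $(t,p)$ by $(t+k^2p,\,dp)$. By Fact 2(a), everything can be computed in time polynomial in $k$ and the new $t$ and $p$. This gives the upper bound.

For the lower bound, take a 3-CNF formula with $n$ variables. By sparsification we may assume that it has $O(n)$ clauses [IPZ01]. Split the variables into groups of size $\lceil\log_2n\rceil$, and give each group its own prime $p$ with $2n<p=O(n)$. A number $N$ assigns the low bits of $N\bmod p$ to that group. Every assignment arises in this way, and every clause is a disjunction of congruences. With an incrementing initial location, satisfiability is expressed by $\exists\mathsf F(\mathit{root}\wedge\forall\mathsf X\exists\mathsf X\chi_0)$. The net has $k=O(n^2/\log n)$ locations, so $\sqrt{k\log k}=O(n)$. ∎

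## 4 One-counter Markov decision processes

An OC-MDP has a finite set $Q$ of locations. Each location has nonempty finite sets of *zero actions* and *positive actions*. These are rational probability distributions on $\{0,1\}\times Q$ and $\{-1,0,1\}\times Q$, respectively. In configuration $(q,n)$ the controller picks a zero action if $n=0$, and a positive action otherwise. If the outcome is $(d,q')$, the run moves to $(q',n+d)$. Strategies may use history and randomization.

The model of [GL09], with separate nondeterministic and probabilistic locations, is a special case. Conversely, each action can be turned into a probabilistic location. Let $p_{\min}$ be the least positive probability that occurs.

For a set $C$ of configurations, $\mathrm{val}_C(x)$ is the supremum over all strategies of the probability of reaching $C$ from $x$. We put $T=R\times\{0\}$, so that $\mathrm{ValOne}(R)=\{x\mid \mathrm{val}_T(x)=1\}$.

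We write $P_au$ for the expected value of a function $u$ after action $a$. The function $u$ is *superharmonic* if $u(x)\ge P_au$ for every $x$ and every action $a$ at $x$. It is standard that $\mathrm{val}_C$ is the least nonnegative superharmonic function that is at least 1 on $C$. Call $C$ *closed* if $\mathrm{val}_C<1$ outside $C$. Minimality of $\mathrm{val}_C$ gives the following.

**Fact 5.**

(a) *If $u\le1$ is bounded and superharmonic, then $\{x\mid u(x)=1\}$ is closed.*

(b) *Every closed set that contains $T$ contains $\mathrm{ValOne}(R)$.*

(c) *$\mathrm{val}_T\ge(\inf_C\mathrm{val}_T)\cdot\mathrm{val}_C$ for every nonempty $C$.*

The *termination value* is the value for $R=Q$. Whether it equals 1 in a configuration with unary counter value is decidable in polynomial time [BBEKW10].

## 5 Tools from linear programming

Consider a linear program whose coefficients are rational combinations of $z^{-1}$, $1$ and $z$. Feasibility, boundedness and the signs attached to a basic solution depend only on the signs of the minors of its data. Up to powers of $z$, these minors are polynomials of polynomial degree and bit size. So their roots are at most $2^{\mathrm{poly}}$ in absolute value, and distinct roots are at least $2^{-\mathrm{poly}}$ apart. Binary search and [KLL88] give part (a) below. Part (b) is from [Bel01].

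**Fact 6.**

(a) *Suppose the $z>1$ for which the program is feasible (or bounded) form an interval with left end 1, possibly empty. Then its right end $z_*\in[1,\infty]$ can be computed in polynomial time. If $1<z_*<\infty$, so can a rational $z_-\in(1,z_*)$ such that all minors have constant sign on $[z_-,z_*)$.*

(b) *Feasibility at a given real algebraic $z$ is decidable in polynomial time.*

Let $I$ be a finite set, and consider finitely many actions $a$. Each has an index $s(a)\in I$ and a nonnegative row vector $M_a\in\mathbb R^I$. A *policy* $\pi$ on $J\subseteq I$ chooses for each $s\in J$ an action with index $s$. The chosen rows, restricted to $J$, form the matrix $M_\pi$.

**Lemma 7.** *Suppose that no positive $w\in\mathbb R^I$ satisfies $M_aw\le w_{s(a)}$ for all $a$. Then there are $J$ and $\pi$ with $M_\pi$ irreducible such that either $\mathrm{sp}(M_\pi)>1$, or $\mathrm{sp}(M_\pi)=1$ and some chosen row has a positive entry outside $J$.*

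*Proof.* A *rule* either chooses an action or stops, at each $s\in I$. Let $M$ be its matrix, with zero rows where it stops, and let $b$ be the indicator vector of these rows. Among the rules with $\mathrm{sp}(M)<1$, take one for which $w=(\mathrm{Id}-M)^{-1}b$ has maximal sum.

Suppose that changing the rule at one index $s$ gives $M'w+b'\ge w$, strictly at $s$. Then $\mathrm{sp}(M')\ge1$, since otherwise the new rule would be better. Changing to "stop" does not increase the spectral radius, so $w\ge1$.

By assumption, $M_aw>w_{s(a)}$ for some $a$. Change to $a$. The new matrix has an irreducible diagonal block $J$ of spectral radius at least 1, and $J$ must contain $s(a)$. Suppose this radius is 1 and the rows vanish outside $J$. Then $M_\pi w\ge w$ on $J$, strictly at $s(a)$. Multiplying by the left Perron vector gives a contradiction. ∎

## 6 ValOne is in EXPTIME

### 6.1 Refining closed sets

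We approximate $\mathrm{ValOne}(R)$ from above by closed sets. The main work is the following proposition.

**Proposition 8.** *Let $C\supseteq T$ be closed with period $p_0$ from $n_0$ on, where $n_0,p_0\le2^{|Q|}$. One can compute in exponential time an ultimately periodic closed set $C'$ with $T\subseteq C'\subseteq C$ such that $C'=C$ implies $C=\mathrm{ValOne}(R)$.*

Iterating this directly could make the periods explode. We therefore rebuild $C$ in every round.

*Proof of the upper bound in Theorem 1.* We keep a list $\mathcal D$ of closed sets containing $T$, initially just $Q\times\mathbb N$. Define $C$ by
$$C[0]=\bigcap_{D\in\mathcal D}D[0],\qquad C[n+1]=\bigcap\{D[m+1]\mid D\in\mathcal D,\ m\ge0,\ C[n]\subseteq D[m]\}.$$
Then $T\subseteq C$. Since $C[n]$ determines $C[n+1]$, the threshold and period of $C$ are at most $2^{|Q|}$. Note that $C[n]\subseteq D[m]$ implies $C[n+j]\subseteq D[m+j]$ for all $j$. In particular, $C\subseteq D$ for all $D\in\mathcal D$.

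We show by induction on $n$ that $\mathrm{val}_C(q,n)<1$ for $q\notin C[n]$. For $n=0$ this holds because $(q,0)$ lies outside some closed $D\supseteq C$.

Let $q\notin C[n+1]$. Choose $D$ and $m$ with $C[n]\subseteq D[m]$ and $q\notin D[m+1]$. From $(q,m+1)$, every strategy avoids $D$ with probability at least some fixed $c>0$. Translate the counter by $n-m$. From $(q,n+1)$, every strategy then avoids $C$ with probability at least $c$, up to and including the first visit to counter value $n$, or forever if there is no such visit. The induction hypothesis finishes the step. So $C$ is closed.

Now apply Proposition 8. If $C'=C$, we have computed $\mathrm{ValOne}(R)$. Otherwise we add $C'$ to $\mathcal D$ and repeat.

In the latter case, either $C[0]$ shrinks, or there is an $n$ with $C'[n]=C[n]$ and $C'[n+1]\subsetneq C[n+1]$. The pair $(C'[n],C'[n+1])$ then did not occur as a pair $(D[m],D[m+1])$ before. Hence there are at most $4^{|Q|}+|Q|+1$ rounds. ∎

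### 6.2 Phases and levels

Fix $C$ as in Proposition 8 and put $f=1-\mathrm{val}_C$. Thus $f$ vanishes exactly on $C$. An action at a configuration of $C$ is *safe* if all its successors lie in $C$. A *safe path* lies in $C$ and uses only safe actions. The *base* is the set of configurations with counter value at most $n_0$.

Let the Boolean matrix $E$ relate $q$ to $q'$ if a safe path from $(q,n_0+p_0)$ first enters the base in $(q',n_0)$. By Fact 2(b), $E^j$ is idempotent for some $j=2^{O(|Q|)}$. Put $p=jp_0$.

The set of *phases* is $S=Q\times\{1,\dots,p\}$. For $s=(q,r)$ and $n\ge0$, let $\langle s,n\rangle$ be the configuration $(q,n_0+np+r)$, and call $n$ its *level*. We write $u(s,n)$ for $u(\langle s,n\rangle)$. Membership of $\langle s,n\rangle$ in $C$ depends only on $s$. Let $S_C$ be the set of phases that lie in $C$. Put $\ell=|S|$. We need two properties.

- **(P1)** The set of configurations in which safe paths from $\langle s,n\rangle$ can first enter the base is the same for all $n\ge1$. This follows from idempotence.
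- **(P2)** If a safe path leads from the base or from level 0 to $\langle t,n\rangle$ with $n>\ell$, then safe paths from the same start reach phase $t$ at arbitrarily high levels. Indeed, two of the last visits to the levels $0,\dots,\ell$ have the same phase, and the segment between them can be repeated.

We regard the actions of different phases as different, and write $s(a)$ for the phase of $a$. At levels $n\ge1$, action $a$ leads to $\langle t,n+d\rangle$ with a probability $a(d,t)$ that does not depend on $n$, where $d\in\{-1,0,1\}$. Put
$$P_au(n)=\sum_{d,t}a(d,t)\,u(t,n+d),\qquad M_a(z)_t=\sum_d a(d,t)\,z^{-d}.$$
If $u(t,n)=z^{-n}w_t$, then $P_au(n)=z^{-n}M_a(z)w$. Vectors on a subset of $S$ are extended by zero. For $w\ge0$ and $0<\vartheta<1$, Jensen's inequality gives
$$M_a(z^\vartheta)\,w^\vartheta\le(M_a(z)\,w)^\vartheta. \tag{1}$$

An *order* is either $0$ or a pair $(\rho,k)$, with *rate* $0<\rho\le1$ and *degree* $k\in\mathbb N$. The pair stands for the function $n^k\rho^n$. Orders are compared lexicographically, with $0$ least. So $\omega<\omega'$ implies $\omega(n)=O(\omega'(n)/n)$.

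Asymptotic notation refers to $n\to\infty$. In the next two subsections, "polynomial" refers to $|S|$ and the size of the OC-MDP.

### 6.3 The order of failure

The function $f$ itself is hard to analyse. We replace it by an explicit function $h$.

**Lemma 9.** *There is a bounded function $h:S\times\mathbb N\to[0,\infty)$, and there are orders $\varphi_s$ and $\omega_a$ of degree less than $2|S|$, computable in polynomial time, with the following properties.*

(a) *For $s\in S_C$ we have $h(s,n)=0$. For $s\notin S_C$ we have $h(s,n)>0$ for all $n$, $h(s,n)=\Theta(\varphi_s(n))$, and $f(s,n)=O(h(s,n))$.*

(b) *The* regret *$r_a(n)=P_ah(n)-h(s(a),n)$ is identically zero if $\omega_a=0$. Otherwise it is positive for all $n\ge1$ and is $\Theta(\omega_a(n))$.*

*Proof.* **Step 1: failure of constant order.** Ignoring the levels gives a finite MDP on $S$. Let $1-h_0(s)$ be its maximal probability of reaching $S_C$ from $s$. Then $P_ah_0\ge h_0(s(a))$. Let $D_0=\{s\mid h_0(s)>0\}$, and put $\varphi_s=(1,0)$ on $D_0$.

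On $H_1=S\setminus(S_C\cup D_0)$, some policy reaches $S_C$ almost surely and avoids $D_0$. Hence $f(s,n)\to0$ for $s\in H_1$. Put $z_0=1$.

**Step 2: a parametric program.** Suppose that $H_j\ne\emptyset$ has been defined. An action of a phase in $H_j$ is *available* if all its successors lie in $H_j\cup S_C$. A policy $\pi$ of available actions on $H_j$ is *transient at $z$* if $\mathrm{sp}(M_\pi(z))<1$. We maintain the invariant that some policy is transient at $z_{j-1}$. Consider the program
$$\text{maximize }\sum_{s\in H_j}w_s\quad\text{subject to}\quad w_{s(a)}\le1+M_a(z)w\ \text{ for all available }a .$$

If $\pi$ is transient at $z$, every solution is at most $w_\pi(z)=(\mathrm{Id}-M_\pi(z))^{-1}\mathbf 1$. Conversely, suppose the program is bounded. Its solutions include $\mathbf 1$ and are closed under maxima, so the optimum satisfies $w\ge\mathbf 1$. Every phase has a tight constraint. These form a policy with $w=\mathbf 1+M_\pi(z)w$, which is therefore transient.

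By (1), a policy that is transient at $z>1$ is transient on $(1,z]$. Transience is also an open condition. So the $z>1$ for which the program is bounded form an interval $(1,z_j)$ with $z_j>z_{j-1}$.

Let $\pi$ be transient at $z>1$. Follow $\pi$ from phase $s$ until $S_C$ is reached, with levels ranging over $\mathbb Z$. Let $e(s,n)$ be the expected number of times, before $S_C$ is reached, at which the level is $n$ below its initial value. Then
$$\sum_{n\in\mathbb Z}e(s,n)z^n=w_\pi(z)_s,\qquad f(s,n)\le e(s,n)\quad(n\ge0). \tag{2}$$
To see the inequality, follow $\pi$ from $\langle s,n\rangle$ until $C$, level 0, or a high level $N$ is reached. Since $e$ is finite, this happens almost surely. So $f(s,n)\le e(s,n)+\max_{t\in H_1}f(t,N)$. Now let $N\to\infty$.

Put $c=\min_{t\notin S_C}f(t,1)>0$. The translation argument of Section 6.1 gives $f(s,n)\ge c\cdot\min_{t\notin S_C}f(t,n-1)$ for $s\notin S_C$. So $f(s,n)=\Omega(c^n)$. By (2), $z_j\le1/c$, so $z_j$ is finite.

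**Step 3: the poles.** Compute $z_j$ and $z_-$ by Fact 6. Take the policy $\pi$ given by an optimum at $z_-$, and let $w=w_\pi$, a vector of rational functions. Throughout $[z_-,z_j)$, the vector $w$ is positive and
$$1+M_a(z)w(z)-w_{s(a)}(z)\ge0\quad\text{for all available }a . \tag{3}$$
In particular, $\pi$ is transient on $(1,z_j)$.

Let $D_j$ be the set of $s$ such that $w_s$ has a pole at $z_j$. It is nonempty, since otherwise $\pi$ would be transient at $z_j$. Put $H_{j+1}=H_j\setminus D_j$. The equation $w=\mathbf 1+M_\pi w$ shows that $\pi$ never leads from $H_{j+1}$ to $D_j$. It also shows that $\pi$ is transient at $z_j$ on $H_{j+1}$. This restores the invariant.

Define
$$h_j(s,n)=-\operatorname*{Res}_{z=z_j}w_s(z)z^{-n-1}\quad(s\in H_j),$$
and $h_j=0$ elsewhere. Suppose a rational function is nonnegative just left of $z_j$ and has a pole of order $k$ there. Then this residue expression is $z_j^{-n}$ times a polynomial in $n$ of degree $k-1$ with positive leading coefficient. Without a pole it is zero.

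For $s\in D_j$ with pole order $k$, put $\varphi_s=(1/z_j,k-1)$. Here $k\le2|S|$, by the degree of $\det(\mathrm{Id}-M_\pi(z))$. The series (2) has nonnegative coefficients and converges for $1<|z|<z_j$. So all poles of $w_s$ on the circle $|z|=z_j$ have order at most $k$. Partial fractions give $f(s,n)\le e(s,n)=O(\varphi_s(n))$.

**Step 4: the regrets.** Continue until $H_j$ is empty, and put $h=\sum_{j\ge0}h_j$. The regret of an action $a$ at $s$ is the sum of the terms $P_ah_j-h_j(s,\cdot)$, whose rates decrease with $j$. We claim that the first nonzero term, if there is one, is eventually positive. Let $j$ be its index.

If $s\notin D_j$, this term is $P_ah_j$, and the claim is clear. If $s\in D_j$ and $j=0$, it follows from Step 1. If $s\in D_j$ and $j\ge1$, the earlier terms vanish, so $a$ has no successor in $D_0\cup\dots\cup D_{j-1}$. Thus $a$ is available in stage $j$. The term is then the residue expression of the left side of (3), and the claim follows.

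In each case $\omega_a$ can be read off from the pole orders. Finally, replace $h(s,n)$ by $h(s,n+N)$ for a large $N$. This preserves all orders and makes the eventual inequalities hold at all levels. We never need to compute $N$. ∎

### 6.4 The order of success

Let $S_0\subseteq S_C$ and $\theta=p_{\min}^{(|S|+1)^3}$. Call a function $V$ on configurations *admissible for $S_0$* if it is superharmonic, $V\ge-f$, and $V(s,n)=\Omega(\theta^n)$ for all $s\in S_0$.

**Lemma 10.** *Given $S_0$, one can compute in polynomial time a set $G\supseteq S_0\cup(S\setminus S_C)$ of phases and a set of actions, called* cheap*, with the properties below. Here $g(s,n)$ is the supremum of the probabilities of first hitting level 0 in a phase of $G$, starting in $\langle s,n\rangle$ and using only cheap actions.*

(a) *Safe actions are cheap. If a cheap action has a successor in $G$, then its own phase is in $G$.*

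(b) *For some $K>0$, the function $g-Kh$ is superharmonic at all levels $n\ge1$, with respect to all actions.*

(c) *Let $V$ be admissible for $S_0$, and let $s\in G\cap S_C$. Then $V(s,n)>0$ for large $n$. If $g(s,n)$ does not tend to 0, then $\liminf_nV(s,n)>0$.*

*Proof.* **Step 1: the algorithm.** We label each phase $s$ with an order $\gamma(s)$. Initially $\gamma(s)=\varphi_s$ outside $S_C$, $\gamma(s)=(\theta,0)$ on $S_0$, and $\gamma(s)=0$ elsewhere. The current labels determine the following notions.

- $G$ is the set of phases with nonzero label.
- An action $a$ is *cheap* if $\omega_a=0$, or if $\omega_a<\gamma(t)$ for some successor $t$ of $a$.
- For $s\in G$, the set $I(s)$ consists of the phases in $G$ that are reachable from $s$ by cheap actions, including $s$. The set $I^=(s)$ consists of those with label $\gamma(s)$.
- A set $I$ is *stable at $z$* if some positive $w\in\mathbb R^I$ satisfies $M_a(z)w\le w_{s(a)}$ for all cheap actions of phases in $I$.

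Every set is stable at 1. By (1), the $z\ge1$ at which it is stable form an interval. Let $\rho(s)=\inf\{1/z\mid I(s)\text{ is stable at }z\}$. As long as possible, apply the first of these rules that applies to some phase.

- **(R1)** If a cheap action of $s$ has a successor $t$ with $\gamma(t)>\gamma(s)$, set $\gamma(s):=\gamma(t)$.
- **(R2)** If $s\in G$ and $\rho(s)$ exceeds the rate of $\gamma(s)$, set $\gamma(s):=(\rho(s),0)$.
- **(R3)** If $\gamma(s)=(\rho,k)$ with $k<2|S|$, and $I^=(s)$ is not stable at $1/\rho$, set $\gamma(s):=(\rho,k+1)$.

The set $G$ and the set of cheap actions only grow, so only polynomially many rates arise. Labels only increase and degrees are at most $2|S|$. By Fact 6, the algorithm runs in polynomial time. Part (a) follows from (R1) and the fact that safe actions have regret zero.

**Step 2: the labels are lower bounds.** Let $V$ be admissible. By Lemma 9(a), there is a $\Lambda$ such that $U=V+\Lambda h\ge h\ge0$. Since $V$ is superharmonic,
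$$U(s(a),n)\ge P_aU(n)-\Lambda r_a(n).$$
We show that $U(s,n)=\Omega(\gamma(s)(n))$ holds for all $s$ throughout the algorithm. It holds initially. Rule (R1) preserves it, because the regret of a cheap action is negligible against the largest label of a successor.

When (R2) or (R3) is applied, (R1) is exhausted. So labels do not increase along cheap actions, and every cheap action $a$ of a phase $t\in G$ satisfies
$$U(t,n)\ge P_aU(n)-O\big(\gamma(t)(n)/n\big). \tag{4}$$

*Rule (R2).* Put $z_*=1/\rho(s)$. For $z>z_*$, apply Lemma 7 to $I(s)$. Its second alternative can occur only for finitely many $z$. Indeed, in that case $M_\pi(1)$ is irreducible, substochastic and not stochastic, so $\det(\mathrm{Id}-M_\pi(z))$ is not identically zero.

There are finitely many policies. Hence there are one set $J\subseteq I(s)$, one policy $\pi$ on $J$, and a sequence $z_1>z_2>\dots\to z_*$ such that $M_\pi(z_i)$ is irreducible with spectral radius $\lambda_i>1$. (The $z_i$ are local to this paragraph and the next two.) All phases in $J$ have the same label $\gamma_J\le\gamma(s)$. We may assume that $1/z_1$ exceeds its rate. Let $e_i$ be the right Perron vector of $M_\pi(z_i)$ with largest entry 1. By irreducibility, the entries of all $e_i$ are at least some common $c>0$.

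For a large level $m$ and $t\in J$, put
$$u_i(t,n)=\varepsilon\big(e_1(t)\,z_1^{m-n}+e_i(t)\,z_i^{m-n}\big),\qquad\varepsilon=c'\gamma_J(m).$$
Here $c'>0$ is independent of $m$ and $i$, and so small that $u_i\le U$ on $J$ at level $m$. We have
$$P_{\pi(t)}u_i(n)\ge u_i(t,n)+\varepsilon(\lambda_1-1)c\,z_1^{m-n}.$$
The error term in (4) is $O(\gamma_J(m)z_1^{m-n}/m)$, uniformly in $n\ge m$. So for large $m$, the difference $\Delta=U-u_i$, restricted to $J$, satisfies $\Delta(t,n)>P_{\pi(t)}\Delta(n)$ for all $n>m$.

Since $u_i\to0$ and $U\ge0$, a negative infimum of $\Delta$ over $n\ge m$ would be attained at some level above $m$. This contradicts the last inequality. Hence $U\ge u_i$. Letting $i\to\infty$ gives $U(t,n)\ge\varepsilon c\,z_*^{m-n}$ on $J$. Applying (4) along a cheap path from $s$ to $J$ gives $U(s,n)=\Omega(\rho(s)^n)$.

*Rule (R3).* Put $z=1/\rho$, and take $J$ and $\pi$ from Lemma 7 for $I^=(s)$. Let $y>0$ be the left Perron vector of $M_\pi(z)$, with eigenvalue $\lambda\ge1$. Write $M_\pi(z)=A_{-1}+A_0+A_1$ according to the change of level. Define a vector $u(n)\in\mathbb R^J$ by
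$$u(n)_t=\min_{|i|\le|S|}z^{n+i}\,U(t,n+i).$$
Its entries are $\Omega(n^k)$. By (4),
$$u(n)\ge A_{-1}u(n-1)+A_0u(n)+A_1u(n+1)+b(n)-O(n^{k-1}),$$
where $b(n)\ge0$ comes from the successors in $I^=(s)\setminus J$. If $\lambda=1$, then some entry of $b(n)$ is $\Omega(n^k)$.

Put $\Phi(n)=yA_{-1}u(n)-yA_1u(n+1)$. Multiplying the last inequality by $y$ gives
$$\Phi(n)-\Phi(n-1)\ge(\lambda-1)\,y\,u(n)+y\,b(n)-O(n^{k-1})=\Omega(n^k).$$
So $\Phi(n)=\Omega(n^{k+1})$, and hence $\max_{t\in J}u(n)_t=\Omega(n^{k+1})$. Every $t\in J$ is reached from $s$ by a cheap path of length at most $|S|$. Applying (4) along it gives $U(s,n)=\Omega(n^{k+1}\rho^n)$.

**Step 3: the final labels are upper bounds.** By (a), $g$ vanishes outside $G$. Let $\gamma(s)=(\rho,k)$ and suppose that no rule applies. We claim that
$$g(s,n)=O(\tilde\rho^{\,n})\ \text{ for all }\tilde\rho>\rho,\qquad\text{and}\qquad g(s,n)=O(n^k\rho^n)\ \text{ if }k<2|S|. \tag{5}$$
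Both bounds are trivial for $\rho=1$, so let $\rho<1$. Since (R2) does not apply, $I(s)$ is stable at some $z>1/\tilde\rho$, say with vector $w$. Then $z^{-n}w_t$ is superharmonic for the cheap actions on $I(s)$. This proves the first bound.

The second is proved by induction on $k$. Since (R3) does not apply, $I^=(s)$ is stable at $1/\rho$. So a run from $\langle s,n\rangle$ visits level $m\le n$ before leaving $I^=(s)$ with probability $O(\rho^{n-m})$, uniformly in $m$.

When the run leaves $I^=(s)$ from level $m$, it enters a phase with a smaller label. There $g$ is $O(\beta(m))$, where $\beta(m)=(m+1)^{k-1}\rho^m$ if $k\ge1$, and $\beta(m)=\rho_1^m$ for some $\rho_1<\rho$ if $k=0$. Therefore
$$g(s,n)=O\Big(\rho^n+\sum_{m\le n}\rho^{n-m}\beta(m)+\sum_{m>n}\beta(m)\Big)=O(n^k\rho^n).$$

**Step 4: parts (b) and (c).** For a cheap action $a$ we have $P_ag\le g$ and $P_ah\ge h$.

If $a$ is not cheap, then $\omega_a\ne0$ and $\omega_a\ge\gamma(t)$ for all successors $t$. The degree of $\omega_a$ is less than $2|S|$. So (5) gives $P_ag(n)=O(\omega_a(n))$. By Lemma 9(b), there is a $K$ with $P_ag\le Kr_a$ at all levels $n\ge1$, for all such $a$. Then $P_a(g-Kh)\le-Kh\le g-Kh$. This proves (b).

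On $S_C$ we have $V=U$, so Step 2 gives the first statement of (c). If $g(s,n)$ does not tend to 0, then $\gamma(s)$ has rate 1 by (5). Step 2 then gives $V(s,n)=\Omega(1)$. ∎

### 6.5 Proof of Proposition 8

**The construction.** We maintain a subset $X$ of the base, initially $T$. Let $S_0$ be the set of phases $s$ such that $\langle s,1\rangle$ has a safe path to $X$. Apply Lemma 10 to $S_0$.

Call a configuration *low* if it lies in the base or has level at most $\ell$. Let $\hat X$ be the set of low configurations that have a safe path to $X$, or to some $\langle t,n\rangle$ with $t\in G$ and $n>\ell$. Replace $X$ by the base part of $\hat X$, and repeat until $X$ no longer grows. Then put
$$C'=\hat X\cup\{\langle s,n\rangle\mid s\in S_C,\ n>\ell,\ g(s,n-\ell)=1\}.$$
Clearly $T\subseteq C'\subseteq C$.

Let $W_n=\{s\mid g(s,n)=1\}$. These sets decrease with $n$. Moreover, $W_n$ determines $W_{n+1}$: a phase lies in $W_{n+1}$ if and only if cheap actions can make the first visit to the level below fall into $W_n$ with probability arbitrarily close to 1. So $W_n$ is constant from $n=|S|$ on.

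On $G$, the function $g$ is a termination value. To see this, keep only the cheap actions, and send moves out of $G$ and phases without cheap actions to a sink, without changing the counter. So the sets $W_n$ can be computed by [BBEKW10]. Together with Fact 2(a), this shows that $C'$ is computable in exponential time.

**$C'$ is closed.** First, $\langle s,\ell\rangle\in\hat X$ implies $s\in G$. If the witnessing safe path enters the base, it does so in $X$, and then $s\in S_0$ by (P1). Otherwise $s\in G$ by Lemma 10(a).

Put $u_0(s,n)=g(s,n-\ell)-Kh(s,n-\ell)$ for $n\ge\ell$. For a constant $\lambda>0$, define
$$u(x)=\begin{cases}\min\{1-\lambda f(x),\,u_0(x)\}&\text{if $x$ is not low},\\ 0&\text{if $x$ is low and }x\in C\setminus\hat X,\\ 1-\lambda f(x)&\text{otherwise.}\end{cases}$$
Since $f>0$ outside $C$, we can choose $\lambda$ so large that both of the following hold outside $C$:

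- $1-\lambda f\le u_0$ at level $\ell$;
- $1-\lambda f\le-1/p_{\min}$ in the base and at all levels up to $\ell+1$.

Then $u\le1-\lambda f$ everywhere. Also $u\le u_0$ at all levels $n\ge\ell$, where on $C$ at level $\ell$ we use the observation above. The function $1-\lambda f$ is superharmonic, and so is $u_0$ above level $\ell$. Hence $u$ is superharmonic in the first and third cases of its definition.

Now let $x\in C\setminus\hat X$ be low. A safe action leads only to low configurations in $C\setminus\hat X$, or to phases in $S_C\setminus G$ at level $\ell+1$. There $u=0$. An unsafe action leads with probability at least $p_{\min}$ to a configuration with $u\le-1/p_{\min}$. So $P_au\le0$ in both cases.

Thus $u\le1$ is bounded and superharmonic, and it equals 1 exactly on $C'$. By Fact 5(a), $C'$ is closed.

**If $C'=C$, then $C=\mathrm{ValOne}(R)$.** Suppose not. By Fact 5(b), $\mu=\inf_C\mathrm{val}_T<1$. The function $V=\mathrm{val}_T-\mu$ is superharmonic, positive on $T$, and has infimum 0 on $C$. By Fact 5(c), $V\ge-f$. Since $V\ge0$ on $C$, positivity of $V$ propagates backwards along safe paths, with a loss of at most a factor $p_{\min}$ per step.

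We show by induction over the rounds that $V>0$ on $X$ and that $V$ is admissible for $S_0$. Suppose $V>0$ on $X$. Then $V(s,1)>0$ for $s\in S_0$. By (P1) and Fact 2(a), each $\langle s,n\rangle$ with $s\in S_0$ and $n\ge2$ has a safe path of length at most $(|S|+1)^3$ to a phase of $S_0$ at level $n-1$. So $V(s,n)=\Omega(\theta^n)$ on $S_0$, and $V$ is admissible. By (P2) and Lemma 10(c), $V$ is positive on the next set $X$.

As $C'=C$, the final $X$ is the whole base part of $C$, and $g=1$ on $S_C$ at all levels $n\ge1$. By Lemma 10(c), $V$ is bounded away from 0 on all but finitely many configurations of $C$. Its infimum is 0, so $V(x)=0$ for some $x\in C$.

The configurations reachable from $x$ by safe paths all have $V=0$. So there are only finitely many, and none lies in the base. Let $\langle s,m\rangle$ be one of minimal level. The safe paths from $\langle s,0\rangle$ are the translates of those from $\langle s,m\rangle$. They therefore avoid the base and visit only finitely many configurations. By (P2), they never rise above level $\ell$. Hence $\langle s,0\rangle\in C\setminus\hat X$, contradicting $C'=C$. ∎

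## 7 Lower bounds for OC-MDPs

### 7.1 Value iteration against a fixed threshold

For a finite MDP with state set $Y$, let $F(v)_y=\max_c\sum_{y'}P(y,c,y')\,v_{y'}$. Then $v_n=F^n(v_0)$ is the optimal expected payoff when $v_0$ is paid out after exactly $n$ steps.

**Lemma 11.** *For every deterministic Turing machine there is a finite MDP with a state $y_*$ such that the following holds. From an input word one can compute in polynomial time a rational vector $v_0\in(0,1)^Y$ such that:*

- *if the word is not accepted, then $v_n(y_*)<1/2$ for all $n$;*
- *if it is accepted in $N$ steps, then $v_n(y_*)>1/2$ for all $n$ above a fixed polynomial in $N$ and the input length.*

*Proof.* We use a machine with letters $1,\dots,m$, configurations $(p,u,w)$, and a transition function $\delta(p,a)=(p',b)$ for $a\in\{0,\dots,m\}$. If $u=au'$, the next configuration is $(p',u',bw)$. If $u$ is empty, the machine uses $a=0$ and moves to $(p',bw,\varepsilon)$. So it sweeps back and forth over a growing tape, and it can simulate a Turing machine with polynomial overhead. We assume that an accepting state is never left.

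Let $K=2(m+2)^2$, and let $B$ be a sufficiently large integer. Encode words by $\mathrm{enc}(a_1a_2\cdots)=\sum_ia_iB^{1-i}$. Represent a configuration by the vector
$$d=(1,\ x,\ t,\ q,\ (e_p)_p,\ \eta).$$
Here $x=\mathrm{enc}(u)$, $t=\mathrm{enc}(w)$ and $q=t^2$. The vector $(e_p)_p$ is the unit vector of the current state, and $\eta$ is $1$ if that state is accepting and $-1$ otherwise. The number $x$ is within $1/4$ of the current symbol $a$. All entries of $d$ are at most $(m+1)^2$ in absolute value.

For each pair $c=(p,a)$ with $\delta(p,a)=(p',b)$, we define linear functions of $d$. Put $t^+=b+t/B$ and $q^+=b^2+2bt/B+q/B^2$. The linear map $L_c$ keeps the first coordinate and sets the coordinates $e$ and $\eta$ according to $p'$. It replaces $(x,t,q)$ by
$$(B(x-a),\,t^+,\,q^+)\ \text{ if }a\ge1,\qquad(t^+,\,0,\,0)\ \text{ if }a=0 .$$
Finally, put
$$\sigma_c(d)=B^2(2ax-a^2-1+e_p)-[a=0]\,q^+ .$$
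Then
$$-B^2x^2+\sigma_c(d)=-B^2\big((x-a)^2+1-e_p\big)-[a=0]\,q^+ .$$

If $c$ is the pair that the machine actually reads, then $L_c(d)$ is the next vector $d'$, and the right side equals $-x'^2$. For every other $c$, the right side is at most $-B^2/2$, while $L_c(d)=O(B)$. Hence, for large $B$, every coordinate $i$ and both signs,
$$\max_c\big(-B^2x^2+\sigma_c(d)\pm K\,L_c(d)_i\big)=-x'^2\pm Kd'_i. \tag{6}$$

The states of the MDP are the pairs $(i,\pm)$. Let $Z(d)_{i,\pm}=-x^2\pm Kd_i$. For large $B$, the linear form $\sum_j\xi_jd_j=\sigma_c(d)\pm KL_c(d)_i$ satisfies $\sum_j|\xi_j|\le KB^2$.

Action $c$ in state $(i,\pm)$ moves to $(j,\operatorname{sign}\xi_j)$ with probability $|\xi_j|/(KB^2)$. The remaining probability is split evenly between $(1,+)$ and $(1,-)$. The expected value of $Z(d)$ after this action is $-x^2+\sum_j\xi_jd_j/B^2$. So (6) says that $F(Z(d))=Z(d')/B^2$.

Let $d^{(n)}$ represent the $n$-th configuration. Put $v_0=\frac12+\kappa Z(d^{(0)})$ for a small constant $\kappa>0$. The operator $F$ commutes with adding constants and with positive scaling, so
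$$v_n=\tfrac12+\kappa B^{-2n}Z(d^{(n)}).$$
Take $y_*=(\eta,+)$. Since $K>x^2$, the sign of $v_n(y_*)-\frac12$ is the current value of $\eta$. ∎

### 7.2 ValOne and OptValOne are hard for EXPTIME

Fix an exponential time machine for an EXPTIME-complete language, and an input word. Let $P=p_1\cdots p_k$ be the product of the first $k$ primes. We choose $k$ polynomial in the input length, so large that $v=v_P(y_*)$ exceeds $1/2$ if the word is accepted. If it is rejected, then $v<1/2$.

A *claim* $(j,r)$ asserts that the counter is congruent to $r$ modulo $p_j$. A location can store a claim and update $r$ whenever the counter changes. At counter value zero, the claim is true if and only if $r=0$. We use three building blocks.

- In an *announcement*, the controller either declares that $P$ divides the counter, and a claim $(j,0)$ is drawn uniformly at random, or she names a claim $(j,r)$ with $r\ne0$. She is *honest* if her declaration or claim is true. Otherwise the resulting claim is false with probability at least $1/k$.
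- In a *climb*, she increments the counter as often as she likes, at least once. She then makes an announcement that declares divisibility.
- A *game* starts in $y_*$. In each round she plays one step of the MDP of Lemma 11, the counter is decremented, and, unless it is now zero, she makes an announcement. If she declares divisibility in state $y$, the game ends and is won with probability $v_0(y)$.

An honest game that starts at a multiple $iP$ with $i\ge2$ lasts $P$ rounds. Its optimal winning probability is $v$.

*Proof of the lower bound in Theorem 1.* The run consists of *trials*. A trial starts at counter value zero with a climb. A fair coin then colours it green or red, and games are played one after another. In a red trial, each game is won with probability $1/2$ instead of $v_0(y)$.

After a lost game, the counter is emptied and a new trial starts. If the counter reaches zero during a game, a green trial enters the target and a red trial enters a losing sink.

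Every announcement is *audited* with probability $1/2$. An audit empties the counter while storing the claim. If the claim is true, a new trial starts. If it is false, the run enters the sink. All this needs only polynomially many locations.

For one trial, let $\alpha$ be the probability of reaching the target. Let $\beta$ be the probability of entering the sink or climbing forever. Suppose the controller is honest and climbs to $iP$. Reaching zero within a game takes $iP$ unaudited announcements and $i-1$ won games. So
$$\beta=2^{-iP-1}\,2^{-(i-1)},\qquad\alpha\le2^{-iP-1}\,v^{i-1},$$
with equality for optimal play.

If $v>1/2$, repeating this trial reaches the target with probability $\alpha/(\alpha+\beta)$. This tends to 1 as $i\to\infty$.

Let $v<1/2$. Then every honest strategy has $\alpha\le\beta$. Take an arbitrary strategy for one trial, and let $\zeta$ be the probability that it makes a dishonest announcement. The audits give $\beta\ge\zeta/(2k)$. Switching to honest play at the first dishonest announcement changes $\alpha$ and $\beta$ by at most $\zeta$ each. Hence
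$$\alpha\le\beta+2\zeta\le(1+4k)\beta .$$
This holds for every trial, conditionally on the past. So the value is at most $(1+4k)/(2+4k)<1$. ∎

This reduction uses zero transitions to restart, as the model of [GL09] allows. The next one stops when the counter first returns to zero.

**Theorem 12.** *Deciding whether $(q,0)\in\mathrm{OptValOne}(R)$ is EXPTIME-complete.*

*Proof.* The upper bound is from [BBEKW10]. For hardness, every location stores a claim, which is initially true. After each announcement, the new claim replaces the stored one with probability $1/2$. The run stops when the counter returns to zero, and it succeeds if the stored claim is true.

The run starts with a climb, and every climb leads to a location called the *hub*. From the hub, a game starts with probability $2/3$ and a climb with probability $1/3$. A won game leads to the hub, and a lost game leads to a climb.

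Suppose the controller makes a dishonest announcement with positive probability. Then, with positive probability, a false claim is stored and never replaced, every game is won, and the hub always starts a game. Whatever she does, the counter then falls to zero and she fails. So a strategy that succeeds almost surely is honest.

Under honest play, the hub is visited at counter values $iP$. From $i\ge2$, the next visit is at $i-1$ with probability at most $2v/3$, and at an index above $i$ (or never) with probability at least $1/3$. It is never below $i-1$.

If $v>1/2$, optimal games and shortest climbs give a random walk with negative drift. From $i=1$, the run stops with probability $2/3$. So the controller succeeds almost surely.

If $v<1/2$, then $(2v)^i$ is a supermartingale along the hub visits while $i\ge2$. So from $i\ge2$ the index 1 is reached with probability at most $2v<1$. Every honest strategy reaches some $i\ge2$ or climbs forever with positive probability, so none succeeds almost surely. ∎

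### 7.3 The threshold problem is undecidable

The following answers a question from [BBEKW10]. As in [PB24], an initial gadget lets the controller select an index of a sequence.

**Theorem 13.** *It is undecidable whether the termination value of a given OC-MDP in a given configuration exceeds $3/4$.*

*Proof.* Apply Lemma 11 to a universal machine. We add a sink that never changes the counter, and two locations:

- *one* decrements the counter and moves to the sink. At counter value $n\ge1$, its value is 1 if $n=1$ and 0 otherwise.
- *half* either decrements the counter and stays, or moves to the sink, each with probability $1/2$. Its value is $2^{-n}$.

In a state $y$ of the finite MDP, an action is performed with probability $1/2$, and the counter is then decremented. With probability $v_0(y)/2$ the run moves to *one*, and otherwise it moves to the sink. The vector $\tau_n$ of values at counter value $n$ satisfies $\tau_1=(1+v_0)/2$ and $\tau_{n+1}=F(\tau_n)/2$. Hence $\tau_n=2^{-n}(1+v_{n-1})$.

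In the location *start*, the controller either moves to $y_*$ or waits. If she waits, then with probability $2/5$ the counter is incremented and she stays. With probability $3/5$ it is decremented and she moves to *half*.

The sequence $b_n=\frac32\,2^{-n}$ satisfies $b_n=\frac25b_{n+1}+\frac35\,2^{-(n-1)}$. So from $(\mathit{start},1)$, waiting until the counter is $n$ and then playing optimally yields
$$\tfrac34+\big(\tfrac25\big)^{n-1}\,2^{-n}\big(v_{n-1}(y_*)-\tfrac12\big).$$
Waiting forever yields $3/4$. The value is the supremum of these numbers. By Lemma 11, it exceeds $3/4$ if and only if the machine accepts. ∎
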